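\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\nw}[2]{\|#1\|_{#2,\infty}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\allowdisplaybreaks

\begin{document}

\title[Long-time error of the Escalator Boxcar Train]{Long-time error of the
Escalator Boxcar Train for structured population models with nonlocal boundary term}
\author{Claude}
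\date{Autonomous unpublished manuscript}

\begin{abstract}
The Escalator Boxcar Train (EBT) converges with first order in the flat metric,
but the known error constant grows exponentially with time. We determine its true
growth rate. For every solution of bounded mass this rate is the growth exponent of a linear
Volterra equation, provided that the feedback is differentiable and large
individuals die fast enough. In particular, the first order estimate holds
uniformly in time for every solution which tends to a linearly stable steady
state. With merging of cohorts, $N$ Dirac masses then give the optimal error $O(1/N)$
on the whole time axis. Near a linearly stable cycle the estimate is uniform up to a
shift of phase. With step $h$ and smooth rates, the full error there is $O(h+h^2t)$ for
the original scheme and $O(h+ht)$ for the simplified one. Both bounds are attained.
\end{abstract}
\maketitle

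\section{Introduction}

Populations whose members differ in age or size are described by transport
equations in which reproduction enters through the boundary and the vital rates
respond to the whole population \cite{MD}. These equations are well posed in the
nonnegative Radon measures with the flat metric $\rho_F$ \cite{GLMC}, where
sums of Dirac masses can be compared with densities. We consider the model
\begin{equation}\label{model}
\begin{aligned}
&\partial_t\mu_t+\partial_x\big(b(t,E(t))\mu_t\big)+c(t,E(t))\mu_t=0,\qquad x>0,\\
&b(t,E(t))(0)\,D\mu_t(0^+)=\int\beta(t,E(t))\,d\mu_t,\qquad E(t)=\int\gamma\,d\mu_t .
\end{aligned}
\end{equation}
Here $b,c,\beta$ are the rates of growth, death and birth, and $D\mu_t(0^+)$ is the
density at the size of newborns. The environment $E$ may be infinite-dimensional.

The Escalator Boxcar Train (EBT) of de Roos \cite{Roos} follows cohorts along
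characteristics and opens a new cohort after each time step $h$. Its consistency
for smooth test functions was studied by de Roos and Metz \cite{RM}. Br\"annstr\"om,
Carlsson and Simpson \cite{BCS} proved convergence and introduced a simplified
version (sEBT). The work closest to ours is that of Gwiazda, Jab\l o\'nski,
Marciniak-Czochra and Ulikowska \cite[Theorem 4.3]{GJMU}. For the output $\mu^h$ of either scheme it gives
\begin{equation}\label{old}
\rho_F(\mu_t,\mu^h_t)\le C_T\,(e_x+h),\qquad 0\le t\le T,
\end{equation}
where $e_x$ is the initial error. Error bounds are also known for a
splitting scheme \cite{CGU}, a two-sex model \cite{CGKM} and a model with a
discontinuous kernel \cite{GMSS}.

All these results concern a bounded time interval. The constant $C_T$ contains
a Lipschitz bound for the semiflow which is exponential in $T$, so \eqref{old} says
nothing beyond times of order $\log(1/h)$. In applications, however, the scheme is often
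run until the population settles on a steady state or a cycle. The
asymptotics of exact measure solutions have been studied in \cite{DFGM,FGM}, but we are not aware
of a long-time error estimate for the EBT applied to \eqref{model}.

In this paper we attach to each solution of bounded mass a linear Volterra
equation with a growth exponent $\lambda_*$, and prove the following.
\begin{itemize}
\item The constant in \eqref{old} is $O(1+e^{\lambda T})$ for every
$\lambda>\lambda_*$. For estimates which are uniform in the starting time, the
threshold $\lambda_*$ is exact (Theorem \ref{main}).
\item If $\mu_t$ tends to a steady state whose characteristic roots all have
negative real parts, then $\lambda_*<0$ and \eqref{old} holds with a constant
independent of $T$. The same is true for stable periodic solutions of seasonal
models (Proposition \ref{roots}).
\item If an autonomous model approaches a linearly stable cycle, only the
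error in the phase accumulates. It is of order $ht$ for the sEBT and, for smooth
rates, of order $h^2t$ for the EBT (Theorem \ref{cycle}).
\item These upper bounds can be achieved with $O(1/h)$ cohorts, however long the
run (Corollary \ref{finite}).
\end{itemize}
We use two hypotheses beyond those of \cite{GJMU}. The feedback must be
differentiable, so that there is an equation to linearise, and mortality must
exceed $\partial_xb$ at large sizes. The second condition cannot be dropped.
Aperiodic time dependence also requires a compactness condition. The first order results
need only Lipschitz continuity in $x$.

The passage from exponential stability to uniform error bounds is classical
\cite{HR,SH}, and so is the drift of phase along periodic orbits of ordinary
differential equations \cite{Beyn,CS}. Stability is tested here by the response to forcing, as in Perron
\cite{Perron}. The use of the birth rate and the environment as unknowns comes
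from the theory of Diekmann, Gyllenberg, Metz and their coauthors; see
\cite{BCDF,DGG,Daphnia} for linearised stability in spaces of histories or densities.
The difficulty in our setting is that numerical solutions are atomic, and
$x\mapsto\delta_x$ is nowhere differentiable in the flat norm. We therefore never
differentiate the semiflow. The initial discrepancy is treated as a decaying
forcing term. The remaining terms can be linearised because the exact solution is, up to an
exponentially small mass, a density from a compact subset of $L^1$.

Section \ref{Notation} contains the assumptions, Section \ref{Algorithms} the
schemes, and Section \ref{Convergence} the main results. Section \ref{Tests}
treats three examples, two of which show sharpness. The linearisation is carried
out in Section \ref{Appendix}, and the remaining proofs are in Section \ref{Proofs}.

\section{Notation}\label{Notation}

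Measures are finite nonnegative Radon measures on $\Rp=[0,\infty)$, and
$\pair{\mu}{\psi}=\int\psi\,d\mu$. We write $z_+=\max\{z,0\}$ and
\[
\nw{\psi}{j}=\max_{0\le i\le j}\|\partial_x^i\psi\|_\infty,\qquad
\rho_j(\mu,\nu)=\sup\{\pair{\mu-\nu}{\psi}:\nw{\psi}{j}\le1\}.
\]
Thus $\rho_1=\rho_F$ and $\rho_2\le\rho_F$. We fix $k\in\{1,2\}$. The case $k=1$
is the setting of \eqref{old}. The case $k=2$ is used only for the original EBT.

Let $\cE$ be a real separable Hilbert space, for instance $\R^d$, and let
$\cH=\R\times\cE$. Elements of $\cH$ are written $v=(v_B,v_E)$. Scalar products are
denoted by a dot. We always assume the following.
\begin{itemize}
\item[(A1)] $\gamma\in W^{k,\infty}(\Rp;\cE)$. The maps
$b,c,\beta:[0,\infty)\times\cE\to W^{k,\infty}(\Rp)$ are bounded, H\"older
continuous in $t$ and Lipschitz continuous in $E$, with all constants at most $L$.
Moreover $c,\beta\ge0$ and $b(t,E)(0)>0$.
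\item[(A2)] For fixed $(t,x)$ the rates are differentiable in $E$. Their
gradients $\nabla b,\nabla c,\nabla\beta$ are uniformly continuous in $E$,
uniformly in $(t,x)$. For each $E$ the set $\{b(t,E):t\ge0\}$ is relatively
compact in $W^{1,\infty}$.
\end{itemize}
The last condition is automatic for autonomous and periodic models. By (A1),
the gradients are bounded and Lipschitz continuous in $x$.

An \emph{input} is a locally bounded measurable function $u=(B,E)$ of time with
values in $\cH$ and $B\ge0$. It determines the characteristics $X(t;s,x)$ of
$b(t,E(t))$, with $X(s;s,x)=x$, as well as
\begin{gather*}
S(t;s,x)=\exp\Big(-\int_s^tc(r,E(r))(X(r;s,x))\,dr\Big),\\
P_{s,t}\psi(x)=S(t;s,x)\,\psi(X(t;s,x)).
\end{gather*}
We have $P_{s,t}=P_{s,r}P_{r,t}$. A tilde marks objects built from a second
input $\tilde u$. For $t-s\le T$ and $j\le k$, Gronwall's inequality gives
\begin{equation}\label{gron}
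\nw{P_{s,t}\psi}{j}\le C_T\nw{\psi}{j},\qquad
\|\tilde P_{s,t}\psi-P_{s,t}\psi\|_\infty\le C_T\nw{\psi}{1}\int_s^t|\tilde E-E|\,dr .
\end{equation}

\begin{definition}
Let $f=(f_B,f_E)$ be bounded and measurable, with $f_B\ge0$. A curve of measures
$(\nu_t)_{t\ge s}$ is a \emph{solution with input $u$ and forcing $f$} if
\begin{gather}
\pair{\nu_t}{\psi}=\pair{\nu_s}{P_{s,t}\psi}+\int_s^tB(r)P_{r,t}\psi(0)\,dr
\qquad(\psi\in W^{k,\infty}),\label{rep}\\
E(t)=\pair{\nu_t}{\gamma}+f_E(t),\qquad
B(t)=\pair{\nu_t}{\beta(t,E(t))}+f_B(t).\label{feed}
\end{gather}
If \eqref{rep} holds only up to an error $\eps\nw{\psi}{k}$, we say that $\nu$
has \emph{defect} $\eps$. Unless stated otherwise, $f=0$ and $\eps=0$.
\end{definition}

For $f=0$ and $\eps=0$ this is the weak solution of \eqref{model}, written along characteristics.

\begin{lemma}\label{short}
On $[s,s+T]$ let $\nu$ be a solution with input $u$, and let $\tilde\nu$ be a solution with input $\tilde u$,
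forcing $f$ and defect $\eps$. Suppose that their masses and $\sup|f|$ are at most
$M$. Then, for $\nw{\psi}{k}\le1$,
\begin{gather}
|\pair{\tilde\nu_t-\nu_t}{\psi}|\le|\pair{\tilde\nu_s-\nu_s}{P_{s,t}\psi}|
+C_{T,M}\int_s^t|\tilde u-u|\,dr+\eps,\label{sh1}\\
|\tilde u(t)-u(t)|\le C_M\big(\rho_k(\tilde\nu_t,\nu_t)+|f(t)|\big),\label{sh2}\\
\rho_k(\tilde\nu_t,\nu_t)\le C_{T,M}\big(\rho_k(\tilde\nu_s,\nu_s)+\sup|f|+\eps\big).\label{sh3}
\end{gather}
\end{lemma}

\begin{proof}
Subtracting the two versions of \eqref{rep} and using \eqref{gron} gives \eqref{sh1}.
Estimate \eqref{sh2} follows from \eqref{feed} and (A1). Gronwall's inequality
then gives \eqref{sh3}.
\end{proof}

By the same estimates, Picard iteration for \eqref{rep}--\eqref{feed} converges
on the invariant set of inputs with
$0\le B(t)\le(L\nu_s(\Rp)+\sup f_B)e^{L(t-s)}$. Hence there is a unique global solution for each
initial measure and each forcing. It is Lipschitz continuous in time with respect to $\rho_F$,
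uniformly as long as its mass is bounded.

Throughout, $(\mu_t)_{t\ge0}$ is the solution to be approximated and $u=(B,E)$ is its
input. We assume:
\begin{itemize}
\item[(A3)] The mass of $\mu_t$ is bounded. There are $R,b_0,\kappa_0>0$ and
$t_0\geq0$ such that for $t\ge t_0$ the rates at $(t,E(t))$ satisfy
\[
b\ge b_0\ \text{ on }[0,R],\qquad
c\ge\kappa_0+k\,(\partial_xb)_+\ \text{ a.e. on }[R,\infty).
\]
\end{itemize}
For example, the inequalities hold if $c$ and $b(0)$ are bounded away from zero
and $b$ is nonincreasing in $x$, as in age-structured and von Bertalanffy models.
If $b$ is bounded away from zero on bounded intervals, they restrict the rates only as
$x\to\infty$. We fix $\kappa\in(0,\kappa_0)$. Constants may depend on the model,
on $\mu$ and on the exponents chosen. They never depend on $h$, on the initial
approximation or on the time.

\section{Presentation of the algorithms}\label{Algorithms}

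A run starts at a time $s\ge0$ from a finite sum of Dirac masses. Its output is
$\mu^h_t=\sum_{i\ge0}m^i(t)\delta_{x^i(t)}$. All rates are evaluated at
$(t,E^h(t))$, where
\[
E^h(t)=\pair{\mu^h_t}{\gamma},\qquad B^h(t)=\pair{\mu^h_t}{\beta(t,E^h(t))}.
\]
The internal cohorts, $i\ge1$, satisfy
\[
\dot x^i=b(x^i),\qquad \dot m^i=-c(x^i)m^i .
\]
The boundary cohort, $i=0$, collects the newborns and is empty at time $s$. At each later \emph{grid time}
$s+jh$ it becomes internal and is replaced by an empty cohort at $x=0$.

\subsection{Escalator Boxcar Train (EBT)}
Here $x^0=\pi/m^0$, with $x^0=0$ if $m^0=0$. Starting from $\pi=m^0=0$, one solves
\begin{equation}\label{EBT}
\dot\pi=b(0)m^0+(\partial_xb(0)-c(0))\pi,\qquad
\dot m^0=-c(0)m^0-\partial_xc(0)\pi+B^h .
\end{equation}
Whenever this scheme is used, the two derivatives at $0$ are assumed to exist.

\subsection{Simplified boundary equations (sEBT)}
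The variant of \cite{BCS} uses
\[
\dot x^0=b(x^0),\qquad \dot m^0=-c(x^0)m^0+B^h .
\]
\emph{In all statements about the sEBT we take $k=1$.}

\subsection{Merging of cohorts}
The number of cohorts grows like $t/h$. It can be kept bounded by a
reconstruction step, an idea used on bounded time intervals in \cite{CGU}. Let
$N=\lceil1/h\rceil$ and
\[
I_j=\Big\{x\ge0:\ \frac jN\le\frac{x}{1+x}<\frac{j+1}N\Big\},\qquad j=0,\dots,N-1.
\]
Let $\cR$ move all mass in each $I_j$ to its centre of mass. In a run \emph{with
merging} we apply $\cR$ after every $N$ steps. Runs are without merging unless
stated otherwise.

\begin{theorem}\label{local}
There is $h_0\in(0,1]$, depending only on $L$, such that for $h\le h_0$ each scheme
has a unique nonnegative solution for all times. Let $s$ be a grid time with
$\mu^h_s(\Rp)\le M$, and let $\nu$ be the exact solution with $\nu_s=\mu^h_s$. Then
$\mu^h$ has defect $C_{T,M}h^k$ on $[s,s+T]$, and on this interval
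\begin{equation}\label{loc}
\rho_k(\mu^h_t,\nu_t)\le C_{T,M}h^k .
\end{equation}
The same holds with merging if $\pair{\mu^h_s}{(1+x)^{2k}}\le M$.
\end{theorem}

The proof is given in Section \ref{Proofs}. For $k=1$ this is essentially
\eqref{old}, and for $k=2$ it expresses the consistency for which \eqref{EBT} was
designed \cite{Roos,RM}. We include it because we need constants which are independent of $s$ and of the
number of cohorts. From now on $h\le h_0$.

\section{Convergence of the algorithms for large times}\label{Convergence}

\subsection{The linearised equation}
In this section $X,S,P$, the rates and their gradients refer to the input $u$ of $\mu$.

\begin{lemma}\label{fade}
There are $C,\delta_0>0$ such that, if $|\tilde E-E|\le\delta_0$ on $[s,t]$, then
\[
\nw{\tilde P_{s,t}\psi}{j}\le Ce^{-\kappa(t-s)}\nw{\psi}{j},\qquad 0\le j\le k.
\]
\end{lemma}

The proof is in Section \ref{Proofs}. The two terms in \eqref{rep} with $s=0$ give
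a decomposition $\mu_t=\mu_t^{\rm old}+n_t\,dx$. The first part consists of the survivors from time $0$ and has mass
$O(e^{-\kappa t})$. The second part has a density $n_t$ because $b(0)>0$; see
Lemma \ref{ehr}. For $r\le t$, $v\in\cH$ and a bounded Lipschitz function $\psi$
with values in $\R$ or $\cH$, put
\begin{equation}\label{Lam}
\Lambda_{t,r}[\psi]v=v_BP_{r,t}\psi(0)+\int n_r\big\{(\nabla b\cdot v_E)\,\partial_xP_{r,t}\psi
-(\nabla c\cdot v_E)\,P_{r,t}\psi\big\}\,dx,
\end{equation}
with the gradients taken at time $r$. This is the first order response of
$\pair{\mu_t}{\psi}$ to a change $v$ of the input at time $r$. Define
\[
a(t)=\pair{\mu_t}{\nabla\beta(t,E(t))},\quad
\Gamma_t=\big(\beta(t,E(t))+a(t)\cdot\gamma,\ \gamma\big),\quad
K(t,r)=\Lambda_{t,r}[\Gamma_t].
\]
The operator $K(t,r)$ on $\cH$ is an integral of operators of rank one. By Lemma
\ref{fade}, its Hilbert--Schmidt norm is at most $Ce^{-\kappa(t-r)}$. The
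\emph{linearised equation} starting at time $s$ is
\begin{equation}\label{lin}
y(t)-\int_s^tK(t,r)y(r)\,dr=g(t),\qquad t\ge s,
\end{equation}
or $(I-K)y=g$ for short. It has a unique locally bounded solution for each
locally bounded measurable $g$.

\begin{definition}
A number $\lambda>-\kappa$ is \emph{admissible} if, for $s=0$, every
$g=O(e^{\lambda t})$ produces a solution $y=O(e^{\lambda t})$. The
\emph{growth exponent} $\lambda_*\geq-\kappa$ is the infimum of the admissible numbers.
\end{definition}

Large numbers are admissible by Gronwall's inequality. Let
$Y_\lambda(s)=e^{\lambda t}L^\infty(s,\infty;\cH)$. Then $\lambda$ is admissible if and
only if $I-K$ is invertible on $Y_\lambda(s)$ for one, or equivalently for every,
$s$. The norm of the inverse is nonincreasing in $s$. Indeed, $g$ and $y$ can be
extended by zero to the left of $s$, while the values of $y$ on $[0,s]$ only
contribute a term $O(e^{-\kappa t})$ to the equation on $[s,\infty)$.

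The next lemma links \eqref{lin} with the nonlinear problem. It is proved in Section \ref{Appendix}.

\begin{lemma}\label{linear}
There is a constant $C$ such that for all $T,\eta>0$ one can find
$s_0,\delta>0$ with the following property. Let $s\ge s_0$, and let $\nu$ be a
solution on $[s,s+T]$ with input $u+y$ and forcing $f$. Put $d=\rho_k(\nu_s,\mu_s)$ and
suppose that $\eps=d+\sup|f|\le\delta$. Then on $[s,s+T]$
\begin{gather}
\Big|y(t)-\int_s^tK(t,r)y(r)\,dr-\bar f(t)\Big|\le Ce^{-\kappa(t-s)}d+\eta\eps,\label{L1}\\
\rho_k(\nu_t,\mu_t)\le Ce^{-\kappa(t-s)}d+C\int_s^te^{-\kappa(t-r)}|y(r)|\,dr+\eta\eps,\label{L2}
\end{gather}
where $\bar f=(f_B+a\cdot f_E,\ f_E)$.
\end{lemma}

\subsection{The growth rate of the error}

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, and let $\mu^h$ be the output of the EBT or the sEBT.
For $\lambda>-\kappa$ consider the following statement. There are $C,\delta>0$
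such that every run, started at any time $s\ge0$ with error
$e_x=\rho_k(\mu_s,\mu^h_s)$, satisfies
\begin{equation}\label{U}
\rho_k(\mu_t,\mu^h_t)\le C\big(e^{\lambda(t-s)}e_x+e^{\lambda_+(t-s)}h^k\big)
\end{equation}
for all $t\ge s$ with $e^{\lambda_+(t-s)}(e_x+h^k)\le\delta$.

This statement is true if $\lambda>\lambda_*$ and false if $\lambda<\lambda_*$. In
particular, if $\lambda_*<0$ and $e_x+h^k$ is small enough, then
\[
\sup_{t\ge s}\rho_k(\mu_t,\mu^h_t)\le C(e_x+h^k).
\]
\end{theorem}

\begin{proofof}{Theorem \ref{main}}
\textbf{Step 1: exact solutions.} Let $\lambda>\lambda_*$, and choose an
admissible $\lambda'<\lambda$. Given $T\ge1$, apply Lemma \ref{linear} on
intervals of length $T+1$, with $f=0$ and $\eta=e^{-\kappa(T+1)}$. This yields $s_0$ and
$\delta_1\le1$. For $s\ge s_0$ and $d\le\delta_1$, the right-hand side of \eqref{L1}
is at most $Ce^{\lambda'(t-s)}d$. Hence $|y(t)|\le Ce^{\lambda'(t-s)}d$ by
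admissibility. Since $\lambda'>-\kappa$, \eqref{L2} gives
\begin{equation}\label{exact}
\rho_k(\nu_t,\mu_t)\le C_1e^{\lambda'(t-s)}\rho_k(\nu_s,\mu_s),\qquad s\le t\le s+T+1 .
\end{equation}
The constant $C_1$ does not depend on $T$. We fix $T$ so large that
$C_1e^{(\lambda'-\lambda)T}\le\frac12$.

\textbf{Step 2: the schemes.} Let $T_h\in[T,T+1]$ be a multiple of $h$.
Suppose first that $s\ge s_0$, and let $d_j$ be the error at time $s+jT_h$. If
$d_j\le\delta_1$, the numerical mass at that time is at most
$1+\sup_t\mu_t(\Rp)$. Then \eqref{exact} and \eqref{loc} give
\[
d_{j+1}\le\tfrac12e^{\lambda T_h}d_j+C_2h^k .
\]
By induction, $d_j\le e^{\lambda jT_h}e_x+2C_2e^{\lambda_+jT_h}h^k$ as long as
$(1+2C_2)e^{\lambda_+jT_h}(e_x+h^k)\le\delta_1$. Intermediate times are covered by
\eqref{sh3} and \eqref{loc}. If $s<s_0$, the same two estimates bound the error by
$C(e_x+h^k)$ up to the first grid time after $s_0$, and we start the induction there. This
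proves \eqref{U}.

\textbf{Step 3: response to a pulse.} Conversely, suppose that the statement
holds for some $\lambda>-\kappa$. We show that every $\lambda'>\lambda$ is
admissible, so that $\lambda\ge\lambda_*$. Approximate the initial measure by Dirac masses
and let $h\to0$. By \eqref{U}, \eqref{loc} and \eqref{sh3}, every exact solution $\nu$ satisfies
\begin{equation}\label{back}
\rho_k(\nu_t,\mu_t)\le Ce^{\lambda(t-s)}\rho_k(\nu_s,\mu_s)
\quad\text{if}\quad e^{\lambda_+(t-s)}\rho_k(\nu_s,\mu_s)<\delta .
\end{equation}

Let $T\ge1$ and $\eta>0$, and take an integer $s_0$ as in Lemma \ref{linear}. Let
$j\ge s_0$ be an integer, and let $f$ be a forcing supported in $[j,j+1)$ with $|f|\le1$. For small
$\eps$, consider the solution $\nu$ with $\nu_j=\mu_j$ and forcing $\eps f$, and
write its input as $u+\eps y$. Use Lemma \ref{short} on $[j,j+1]$, and
\eqref{back} with \eqref{sh2} afterwards. Together with \eqref{L1} this gives
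\[
|y(t)|\le Ce^{\lambda(t-j)},\qquad |(I-K)y-\bar f|\le\eta\qquad\text{on }[j,j+T],
\]
where $C$ does not depend on $T$, $\eta$ or $j$.

Any $g$ supported in $[j,j+1)$ with $|g|\le1$ can be written as $\bar f_1-\bar f_2$, where
$f_1,f_2$ are forcings with the same support, nonnegative first components and $|f_i|\le C$.
Take the corresponding linear combination $y$, and extend it by zero outside
$[j,j+T]$. As $\lambda+\kappa>0$, we obtain $|y(t)|\le Ce^{\lambda(t-j)}$ and
\begin{equation}\label{pulse}
|(I-K)y-g|(t)\le C\eta\,\mathbf 1_{\{j\le t\le j+T\}}
+Ce^{\lambda T}e^{-\kappa(t-j-T)}\,\mathbf 1_{\{t>j+T\}} .
\end{equation}

\textbf{Step 4: summation.} Let $g\in Y_{\lambda'}(s_0)$ have norm one. Split it
into pieces supported in the intervals $[j,j+1)$, which have size at most $Ce^{\lambda'j}$. Apply
Step 3 to each piece and add the results. Since $\lambda'>\lambda>-\kappa$, the sums
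are geometric. We get $y\in Y_{\lambda'}(s_0)$ with
\[
\|y\|\le C,\qquad \|(I-K)y-g\|\le C_T\eta+Ce^{(\lambda-\lambda')T}.
\]
Choose first $T$ and then $\eta$ so that the last bound is at most $\frac12$. Repeating the
construction for the residual shows that $I-K$ maps $Y_{\lambda'}(s_0)$ onto
itself. It is injective, so $\lambda'$ is admissible.
\end{proofof}

\subsection{Steady states and cycles}
Let $(\mu^*_t)_{t\in\R}$ be a $p$-periodic solution with input $u^*$. We consider two situations.
\begin{itemize}
\item[(P)] The rates are $p$-periodic in $t$, and $\rho_F(\mu_t,\mu^*_t)\to0$ as $t\to\infty$.
\item[(O)] The rates do not depend on $t$, and $\min_\tau\rho_F(\mu_t,\mu^*_\tau)\to0$ as $t\to\infty$.
\end{itemize}
Convergence to a steady state of an autonomous model is a case of (P), with any
$p$. No speed of convergence is assumed.

In both situations every point of the periodic orbit is a limit point of $\mu$, by
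\eqref{sh3}, and so $\mu^*$ inherits (A3). Letting $s\to-\infty$ in \eqref{rep}
shows that $\mu^*_t$ has a density $n_t^*$. Define $K^*$ in the same way as $K$,
using $u^*$ and $n^*$. Then $K^*(t+p,r+p)=K^*(t,r)$, and $K^*$ satisfies the same
bound as $K$. The limit equation is
\begin{equation}\label{limit}
y(t)=\int_{-\infty}^tK^*(t,r)y(r)\,dr,\qquad t\in\R .
\end{equation}
A \emph{Floquet solution} is a complex solution of the form $e^{zt}(\phi_0(t)+t\phi_1(t))$,
where $\operatorname{Re}z>-\kappa$ and $\phi_0,\phi_1$ are bounded and $p$-periodic. We call
$z$ a \emph{characteristic exponent} if there is such a solution with
$\phi_1=0$ and $\phi_0\neq0$.

For a steady state, $K^*(t,r)=K^*(t-r)$. Put
$\widehat K(z)=\int_0^\infty e^{-zt}K^*(t)\,dt$. Expanding $\phi_0$ in a Fourier
series shows that the exponents are, modulo $2\pi i/p$, the points at which
$I-\widehat K(z)$ is not injective. If $\dim\cE<\infty$, they are the roots of the
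characteristic equation
\begin{equation}\label{char}
\det\big(I-\widehat K(z)\big)=0 .
\end{equation}
The next two lemmas are proved in Sections \ref{Appendix} and \ref{Proofs}, respectively.

\begin{lemma}\label{close}
Assume {\rm(P)} or {\rm(O)}. For all $T,\eta>0$ there are $s_0,\delta>0$ such that
\[
\|K(s+t,s+r)-K^*(\tau+t,\tau+r)\|\le\eta\qquad(0\le r\le t\le T)
\]
whenever $s\ge s_0$ and $\rho_F(\mu_s,\mu^*_\tau)\le\delta$, with $\tau=s$ in case {\rm(P)}.
\end{lemma}

\begin{lemma}\label{floquet}
Let $K^*$ be any $p$-periodic kernel whose Hilbert--Schmidt norm is at most
$Ce^{-\kappa(t-r)}$ for some $\kappa>0$. Consider $(I-K^*)y=g$ on $[0,\infty)$.
\begin{itemize}
\item[(a)] The real parts of the characteristic exponents can accumulate only at $-\kappa$. Every
bounded $g$ produces a bounded $y$ if and only if all of them are negative.
\item[(b)] Suppose that all Floquet solutions with $\operatorname{Re}z\ge0$ are
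multiples of one real, bounded, $p$-periodic function $w\neq0$. Then there are $C$ and
$\kappa'\in(0,\kappa)$ such that $|g(t)|\le e^{-\kappa t}$ implies
$|y(t)-\ell w(t)|\le Ce^{-\kappa't}$ a.e., for some $\ell\in[-C,C]$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{roots}
In situation {\rm(P)}, $\lambda_*$ is the largest real part of a characteristic
exponent, or $-\kappa$ if there is no exponent. Hence, if all exponents have negative
real parts, \eqref{old} holds for small $e_x+h$ with a constant independent of $T$.
\end{proposition}

\begin{proof}
Let $\lambda>-\kappa$. By Lemma \ref{close} and the exponential bounds on both
kernels, the norm of $K-K^*$ on $Y_\lambda(s)$ tends to zero as $s\to\infty$. The
norms of the inverses of $I-K$ and $I-K^*$, when they exist, are nonincreasing in $s$.
A Neumann series therefore shows that $K$ and $K^*$ have the same admissible numbers.
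Now apply Lemma \ref{floquet}(a) to $e^{-\lambda(t-r)}K^*(t,r)$. It shows that
$\lambda$ is admissible exactly when all exponents satisfy $\operatorname{Re}z<\lambda$.
\end{proof}

A cycle of an autonomous model can be shifted in time, so its phase is not
restored after a perturbation. In this case $u$ and $u^*$ are Lipschitz
continuous. Also $\dot u^*\ne0$, because $u^*$ determines $\mu^*$. We call the
cycle \emph{linearly stable} if all Floquet solutions with
$\operatorname{Re}z\ge0$ are multiples of $\dot u^*$.

\begin{theorem}\label{cycle}
Assume {\rm(A1)--(A3)} and {\rm(O)}, where $\mu^*$ is a nonconstant, linearly stable
cycle. There are $C,\delta,\omega>0$ with the following property. For each run started at time $0$
with $e_x=\rho_k(\mu_0,\mu_0^h)$ and $e_x+h\le\delta$, there is a shift $\theta(t)$ such that
\begin{equation}\label{orb}
\rho_k(\mu_{t+\theta(t)},\mu^h_t)\le C(e^{-\omega t}e_x+h^k),\qquad
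|\theta(t)|\le C(e_x+h^kt)
\end{equation}
for all $t\ge0$. Moreover,
\begin{equation}\label{drift}
\rho_F(\mu_t,\mu^h_t)\le C\big(\rho_F(\mu_0,\mu^h_0)+h+h^kt\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proofof}{Theorem \ref{cycle}}
\textbf{Step 1: contraction after a shift.} Let $T\ge p+1$. In this step the
constants $C$ are independent of $T$. We take $s_1$ large and $\delta_1$ small,
depending on $T$. For $s\ge s_1$, choose $\tau\in[0,p)$ minimising
$\rho_F(\mu_s,\mu^*_\tau)$. Let $\nu$ be an exact solution on $[0,T+1]$ with input
$\tilde u$ and $d=\rho_k(\nu_0,\mu_s)\le\delta_1$. For $|\theta|\le\delta_1$ put
\[
y_\theta(t)=\tilde u(t)-u(s+\theta+t).
\]
We have $\rho_k(\nu_0,\mu_{s+\theta})\le C(d+|\theta|)$, and therefore
$|y_\theta|\le C_T(d+|\theta|)$. Lemmas \ref{linear} and \ref{close}, with $\eta$
small in terms of $T$, give
\[
\Big|y_\theta(t)-\int_0^tK^*(\tau+t,\tau+r)y_\theta(r)\,dr\Big|\le Ce^{-\kappa t}(d+|\theta|).
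\]
Shift this residual to $[\tau,\tau+T+1]$ and extend it by zero. By Lemma
\ref{floquet}(b), we have on $[0,T+1]$
\begin{equation}\label{ell}
|y_\theta(t)-\ell_\theta\dot u^*(\tau+t)|\le Ce^{-\kappa't}(d+|\theta|),\qquad
|\ell_\theta|\le C(d+|\theta|).
\end{equation}

Fix a smooth $p$-periodic function $\chi$ with values in $\cH$ and
$\int_0^p\dot u^*\cdot\chi\,dt=1$. Set
\[
G(\theta)=\int_{T-p}^Ty_\theta(t)\cdot\chi(\tau+t)\,dt .
\]
By \eqref{ell}, $|G(0)|\le Cd$. Furthermore,
\[
G'(\theta)+1=-\int_{T-p}^T\frac{d}{dt}\big[u(s+\theta+t)-u^*(\tau+t)\big]\cdot\chi(\tau+t)\,dt .
\]
By Lemma \ref{short}, the bracket is uniformly small for large $s_1$ and small
$\delta_1$. Integration by parts then gives $|G'+1|\le\frac12$. So there is
$\delta_2\in(0,\delta_1]$ such that, for $d\le\delta_2$, the function $G$ has a zero
$\theta$ with $|\theta|\le Cd\le\delta_1$.

For this $\theta$, \eqref{ell} yields first $|\ell_\theta|\le Ce^{-\kappa'T}d$ and then
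$|y_\theta(t)|\le Ce^{-\kappa't}d$. By \eqref{L2},
\begin{equation}\label{contr}
\rho_k(\nu_t,\mu_{s+\theta+t})\le C_1e^{-\kappa't}d,\qquad 0\le t\le T+1 .
\end{equation}
We fix $T$ with $C_1e^{-\kappa'T}\le\frac12$.

\textbf{Step 2: iteration.} Let $T_h\in[T,T+1]$ be a multiple of $h$, and let
$\sigma_0$ be the first grid time after $s_1$. Put $r_j=\sigma_0+jT_h$. We define $\sigma_j$ inductively,
and write $d_j=\rho_k(\mu^h_{r_j},\mu_{\sigma_j})$. By \eqref{sh3} and
\eqref{loc}, the error up to time $r_0$ is at most $C(e_x+h^k)$.

If $d_j\le\delta_2$, apply Step 1 with $s=\sigma_j$ and $\nu_0=\mu^h_{r_j}$. It gives a
shift $\theta_j$ with $|\theta_j|\le Cd_j$, and we put
$\sigma_{j+1}=\sigma_j+\theta_j+T_h$. By \eqref{contr} and \eqref{loc},
\[
d_{j+1}\le\tfrac12d_j+Ch^k .
\]
For small $\delta$ the induction never stops, and
$d_j\le C(2^{-j}e_x+h^k)$. Let $\theta(t)=0$ for $t<r_0$, and
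$\theta(t)=\sigma_j-r_j=\sum_{i<j}\theta_i$ on $[r_j,r_{j+1})$. Using \eqref{sh3} and
\eqref{loc} for intermediate times, we obtain \eqref{orb}.

\textbf{Step 3: the flat error.} By \eqref{orb}, the numerical mass is bounded.
Since $\mu$ is Lipschitz continuous in time, \eqref{orb} and \eqref{sh2} show that the exact and numerical
inputs differ at time $t$ by at most $C(e_x+h^k(1+t))$. By Lemma
\ref{fade} there is $T'\geq1$ such that $P_{s,t}$ has norm at most $\frac12$ on
$W^{1,\infty}$ whenever $t-s\ge T'$. Apply \eqref{sh1} and Theorem \ref{local}, both
with $k=1$. For grid times $s,t$ with $t-s\in[T',T'+1]$ we get
\[
\rho_F(\mu_t,\mu^h_t)\le\tfrac12\rho_F(\mu_s,\mu^h_s)+C(e_x+h+h^kt).
\]
Iterating, and using $e_x\le\rho_F(\mu_0,\mu_0^h)$, gives \eqref{drift}. Intermediate times are treated as before.
\end{proofof}

\subsection{A bounded number of cohorts}

\begin{corollary}\label{finite}
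Suppose that $\pair{\mu_0}{(1+x)^{2k}}<\infty$, and run the scheme with merging
from $\mu_0^h=\cR\mu_0$. Then there are never more than $2N$ cohorts, and
$e_x\le Ch^k$. Estimate \eqref{U} for $\lambda>\lambda_*$ and Theorem \ref{cycle}
remain valid. In particular, if $\lambda_*<0$ and $N$ is large, then
\[
\sup_{t\ge0}\rho_k(\mu_t,\mu^h_t)\le CN^{-k}.
\]
If $B\not\equiv0$, no approximation by $2N$ Dirac masses has a better order.
\end{corollary}

\begin{proof}
At most $N$ cohorts remain after a merging, and $N$ more are opened before the
next one. The bound on $e_x$ is \eqref{merge} below. The proofs of the upper
bounds use the scheme only through Theorem \ref{local}. It therefore suffices to bound
$W=\sum_{i\ge1}m^i(1+x^i)^{2k}$ at the beginning of each step of the induction.

Merging does not increase $W$, by Jensen's inequality. While the mass is
bounded, each new internal cohort adds at most $Ch$ to $W$. Between grid times,
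\begin{equation}\label{mom}
\dot W\le\sum_{i\ge1}m^i(1+x^i)^{2k}\Big(\frac{2kL}{1+x^i}-c(x^i)\Big).
\end{equation}
This bounds $W$ on any fixed time interval. After time $t_0$, and up to the time which
the induction has reached, $E^h$ is close to the exact environment, shifted in
the case of Theorem \ref{cycle}. Hence $c\ge\kappa$ on $[R,\infty)$, and
\eqref{mom} gives $\dot W\le C-\kappa W/2$. So $W$ is bounded independently of
$h$ and of the step.

If $B\not\equiv0$, then some $n_t$ is bounded away from zero on an interval. Divide
this interval into $4N$ equal parts. At least $2N$ of them contain none of the
given atoms in their interior. Place a smooth bump of height comparable to $N^{-k}$ on each of these parts.
Their sum is a test function which shows that the distance $\rho_k$ is at least $N^{-k}/C$.
\end{proof}

\section{Test cases}\label{Tests}

\subsection{Test Case 1: density-dependent mortality}
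Let $\gamma=1$, let $b$ and $\beta$ depend only on $x$, and let $c=c_0(x)+g(E)$. Assume
(A1)--(A3), and suppose that $\mu_t$ tends to a steady state $\mu^*\ne0$ with
$g'(E^*)>0$. Put $\hat\psi(z)=\int_0^\infty e^{-zt}P^*_{0,t}\psi(0)\,dt$. Then
$\hat\beta(0)=1$ and $E^*=B^*\hat\gamma(0)$. With $\Gamma=(\beta,1)$, formula \eqref{Lam} gives
\[
\widehat K(z)v=v_B\hat\Gamma(z)-g'(E^*)B^*v_E\,\frac{\hat\Gamma(0)-\hat\Gamma(z)}{z},
\]
and so
\[
\det\big(I-\widehat K(z)\big)=\frac{1-\hat\beta(z)}{z}\,\big(z+g'(E^*)E^*\big).
\]
Since $\hat\beta$ is the Laplace transform of a probability density, neither
factor vanishes for $\operatorname{Re}z\ge0$. Thus both schemes converge with first order uniformly in
time, however strong the feedback is.

\subsection{Test Case 2: the drift of the phase}
This example shows that \eqref{drift} is sharp for both schemes. Take
$\gamma=(1,e^{-x})$ and $\beta=1$, and let $b,c$ depend only on $E=(E_1,E_2)$. Then
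\[
\dot E_1=(1-c)E_1,\qquad \dot E_2=E_1-(b+c)E_2 .
\]
In the variables $v=\log E_1$ and $q=E_2/E_1$, this system reads
$\dot v=1-c$, $\dot q=1-q-bq$. Write $v=\varrho\cos\varphi$ and
$q=\frac12+\varrho\sin\varphi$. Near the circle $\varrho=\varrho_0=\frac1{10}$, define
$b$ and $c$ by requiring
\[
\dot\varrho=\varrho_0-\varrho,\qquad\dot\varphi=1 .
\]
On the circle,
\[
c=1+\varrho_0\sin\varphi>0,\qquad
b=\frac{\frac12-\varrho_0\sin\varphi-\varrho_0\cos\varphi}{\frac12+\varrho_0\sin\varphi}>0 .
\]
Extend $b,c$ to smooth positive functions which are constant for large $|E|$.

The circular motion, with $B=E_1$, is a periodic input. It generates a periodic
solution $\mu=\mu^*$ through \eqref{rep} with $s=-\infty$, and (A1)--(A3) hold with
$k=2$. Equation \eqref{limit} becomes $y_B=y_{E_1}$ and
\[
y_{E_j}(t)=\int_{-\infty}^te^{-\int_r^t(c+(j-1)b)}
\big[y_B-E_j(\nabla c+(j-1)\nabla b)\cdot y_E\big](r)\,dr,\qquad j=1,2.
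\]
Hence $y_E$ solves the variational equation of the planar system, whose
exponents are $0$ and $-1$. The cycle is therefore linearly stable.

Run the sEBT ($k=1$) or the EBT ($k=2$) with initial flat error at most $h^3$.
Differentiating $E^h$ shows that its coordinates satisfy the same planar system, except
that a term $\zeta$ is subtracted from $\dot q$:
\[
\zeta=1-e^{-x^0}\quad\text{(sEBT)},\qquad \zeta=1-(1+x^0)e^{-x^0}\quad\text{(EBT)}.
\]
Consequently
\[
\dot\varrho=\varrho_0-\varrho-\zeta\sin\varphi,\qquad
\dot\varphi=1-\frac{\zeta\cos\varphi}{\varrho}.
\]
As $\zeta=O(h^k)$, we have $\varrho=\varrho_0+O(h^k)$ for all times. In particular,
$B^h=E^h_1$ is Lipschitz continuous and bounded away from zero. If $\sigma$ denotes the time since the
last grid time, then $x^0=b\sigma/k+O(h^2)$; for the EBT this follows from \eqref{duh} below. Thus
$\zeta=a_kb^k\sigma^k+O(h^{k+1})$, with $a_1=1$ and $a_2=\frac18$. Over any time
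interval of length $2\pi$, the difference $\varphi-t$ increases by
\[
-\frac{a_kh^k}{(k+1)\varrho_0}\int_0^{2\pi}b^k\cos\varphi\,d\varphi+O(h^{k+1}).
\]
The integral is strictly negative, because $b(\varphi)<b(\pi-\varphi)$ whenever
$\cos\varphi>0$. So the error in the phase is comparable to $h^kt$ for
$C\le t\le h^{-k}/C$. The flat error dominates it, since it dominates each $|E_j-E_j^h|$.

For $t\ge C$ the interval $[0,1]$ contains $O(1/h)$ cohorts, and the exact density
is bounded away from zero there. The lower bound in Corollary \ref{finite} then applies too. For small $h$ we conclude that
\[
C^{-1}(h+h^kt)\le\rho_F(\mu_t,\mu^h_t)\le C(h+h^kt),\qquad C\le t\le h^{-k}/C .
\]

\subsection{Test Case 3: weak mortality}
Let $k=1$, $b=\min\{1,|x-2|\}$, $\beta=0$, $\gamma=0$ and $\mu_0=\delta_2$, with a
constant mortality $c>0$. Here $K=0$, and (A3) holds exactly when $c>1$. Start
either scheme from $\delta_{2+e_x}$. At time $\log(1/e_x)$ the exact and the numerical cohort are at
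$2$ and $3$, and both have mass $e_x^{\,c}$. The error at this time is $e_x^{\,c}$,
for every $h$. Thus the uniform estimate fails for each $c<1$, although the linearised equation is trivial.

\subsection{Conclusions}
The equation which decides the stability of a steady state also decides how long
an EBT computation stays accurate. On a stable cycle with smooth rates, the
original boundary equations keep the flat error at $O(h)$ up to times of order $1/h$. By then the
simplified scheme may have an error of order one. Estimate \eqref{old} does not
distinguish between the two schemes.

We have not settled the borderline case $\lambda=\lambda_*$ of Theorem \ref{main} in
general. As in \eqref{old}, the ordinary differential equations are assumed to be solved exactly.

\section{Appendix}\label{Appendix}

\subsection{Derivation of the linearised equation}
The following inequality takes the place of the missing smoothness in $x$.

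\begin{lemma}\label{ehr}
The measure $\mu_r-\mu_r^{\rm old}$ has a density $n_r$. For each $\eta>0$ there is
$C_\eta$ such that
\[
\Big|\int n_r\,\phi'\,dx\Big|\le\eta\|\phi'\|_\infty+C_\eta\|\phi\|_\infty
\qquad(r\ge0,\ \phi\in W^{1,\infty}).
\]
The same inequality holds for $n^*_r$.
\end{lemma}

\begin{proof}
Write $b(t,x)=b(t,E(t))(x)$. By (A1) and (A3), $b(t,0)$ is bounded away from zero.
Hence the map $Z(\sigma)=X(r;\sigma,0)$ is decreasing and bi-Lipschitz on
$[(r-A)_+,r]$, with constants which depend on $A$ but not on $r$. The measure in
question is the image of $B(\sigma)S(r;\sigma,0)\,d\sigma$ under $Z$, so it has a density.
Liouville's formula for Lipschitz flows gives, for a.e.\ $\sigma$,
\[
Z'(\sigma)=-b(\sigma,0)e^{J(\sigma)},\qquad
J(\sigma)=\int_\sigma^r\partial_xb(t,X(t;\sigma,0))\,dt .
\]
Put $V(\sigma)=B(\sigma)S(r;\sigma,0)e^{-J(\sigma)}/b(\sigma,0)$. By Lemma \ref{fade},
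\begin{equation}\label{ibp}
\Big|\int n_r\phi'\,dx\Big|\le Ce^{-\kappa A}\|\phi'\|_\infty
+\Big|\int_{(r-A)_+}^rV\,(\phi\circ Z)'\,d\sigma\Big| .
\end{equation}
Fix $A$ with $Ce^{-\kappa A}\le\eta/2$. We claim that $V$ can be approximated in $L^1$ on this interval,
to any accuracy, by a function whose $W^{1,\infty}$ norm is bounded
independently of $r$. The factor $BS/b(\cdot,0)$ is bounded and equicontinuous, and
$|J|\le LA$. So it suffices to approximate $J$.

The family $\{\mu_t\}$ is tight, since speeds are bounded and survival decays
exponentially. Hence $\{E(t)\}$ is relatively compact in $\cE$. By (A1) and (A2),
$\{b(t,\cdot)\}$ is then relatively compact in $W^{1,\infty}$. Let $b^\eps$ be a mollification
of $b$ in $x$. Define $J^\eps$ by replacing $\partial_xb$ with $\partial_xb^\eps$ in
$J$, keeping the characteristics. Then $J^\eps$ is Lipschitz continuous with a constant
$C_{A,\eps}$, and $|J^\eps|\le LA$. Changing variables from $\sigma$ to $X(t;\sigma,0)$, we find
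\[
\int_{(r-A)_+}^r|J-J^\eps|\,d\sigma\le
C_A\sup_t\|\partial_xb(t,\cdot)-\partial_xb^\eps(t,\cdot)\|_{L^1(0,LA)} .
\]
By compactness the right-hand side tends to zero with $\eps$. This proves the claim.

Replace $V$ in \eqref{ibp} by a sufficiently good approximation. This costs at
most $\frac\eta2\|\phi'\|_\infty$, and integration by parts bounds the rest by
$C_\eta\|\phi\|_\infty$. The proof for $n^*$ is the same.
\end{proof}

\begin{proofof}{Lemma \ref{linear}}
Fix $T$. We write $o(\eps)$ for terms whose ratio to $\eps$ tends to zero as
$s_0\to\infty$ and $\delta\to0$, uniformly in all other data. By Lemma
\ref{short}, $|y(t)|+\rho_k(\nu_t,\mu_t)\le C_T\eps$. In particular, Lemma \ref{fade}
applies to $\tilde u=u+y$ when $\delta$ is small.

Let $\nw{\psi}{k}\le1$ and $\phi_r=\tilde P_{r,t}\psi$. This function is Lipschitz continuous
in $(r,x)$ and satisfies $\partial_r\phi+\tilde b\,\partial_x\phi-\tilde c\,\phi=0$ almost
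everywhere. The map $\sigma\mapsto X(r;\sigma,0)$ is bi-Lipschitz, so the chain rule
applies for almost all $(\sigma,r)$ and gives
\[
\frac{d}{dr}\big[S(r;\sigma,0)\phi_r(X(r;\sigma,0))\big]
=-S(r;\sigma,0)\big[(\tilde b-b)\partial_x\phi_r-(\tilde c-c)\phi_r\big](X(r;\sigma,0)).
\]
Integrate over $r\in[\max\{s,\sigma\},t]$, and then against $B(\sigma)\,d\sigma$ on $[0,t]$. Combining the
result with \eqref{rep} for $\nu$, we obtain
\begin{align*}
\pair{\nu_t-\mu_t}{\psi}={}&\pair{\nu_s-\mu_s}{\phi_s}+\pair{\mu_s^{\rm old}}{\phi_s-P_{s,t}\psi}\\
&+\int_s^t\Big\{y_B(r)\phi_r(0)+\int n_r\big[(\tilde b-b)\partial_x\phi_r-(\tilde c-c)\phi_r\big]dx\Big\}dr .
\end{align*}
By Lemma \ref{fade}, the first term is at most $Ce^{-\kappa(t-s)}d$, with $C$
independent of $T$. The function $\xi_r=\phi_r-P_{r,t}\psi$ satisfies
$\|\xi_r\|_\infty\le C_T\eps$ and $\|\partial_x\xi_r\|_\infty\le C_T$, by \eqref{gron}. So
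the second term is at most $C_Te^{-\kappa s}\eps=o(\eps)$.

In the integral, (A2) allows us to replace $\tilde b-b$ by
$\chi=\nabla b\cdot y_E$, and $\tilde c-c$ by $\nabla c\cdot y_E$, with an error $o(\eps)$.
Next we replace $\phi_r$ by $P_{r,t}\psi$. In the terms without a derivative this
costs $C_T\eps^2$. In the remaining term we write
$\chi\,\partial_x\xi_r=\partial_x(\chi\xi_r)-\xi_r\,\partial_x\chi$. Since
$\nw{\chi}{1}\le C_T\eps$, Lemma \ref{ehr} gives
\[
\Big|\int n_r\,\chi\,\partial_x\xi_r\,dx\Big|\le C_T\eps\,\big(\eta'+(1+C_{\eta'})\eps\big)
\]
for every $\eta'>0$. This is $o(\eps)$. Altogether,
\begin{equation}\label{exp}
\Big|\pair{\nu_t-\mu_t}{\psi}-\int_s^t\Lambda_{t,r}[\psi]y(r)\,dr\Big|
\le Ce^{-\kappa(t-s)}d+o(\eps).
\end{equation}
As $\|\Lambda_{t,r}[\psi]\|\le Ce^{-\kappa(t-r)}$, this proves \eqref{L2}.

Finally, \eqref{feed} gives $y_E=\pair{\nu_t-\mu_t}{\gamma}+f_E$ and
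\begin{align*}
y_B&=\pair{\nu_t-\mu_t}{\beta}+\pair{\mu_t}{\tilde\beta-\beta}
+\pair{\nu_t-\mu_t}{\tilde\beta-\beta}+f_B\\
&=\pair{\nu_t-\mu_t}{\beta}+a\cdot y_E+f_B+o(\eps).
\end{align*}
Thus $y=\pair{\nu_t-\mu_t}{\Gamma_t}+\bar f+o(\eps)$. The functions $\Gamma_t$ are bounded in
$W^{k,\infty}$. Applying \eqref{exp} to a fixed multiple of $v\cdot\Gamma_t$, for unit
vectors $v\in\cH$, gives \eqref{L1}.
\end{proofof}

\begin{proofof}{Lemma \ref{close}}
We compare objects built from $\mu_{s+\cdot}$ and $\mu^*_{\tau+\cdot}$ on $[0,T]$,
and omit the time shifts. Let $s_0\to\infty$ and $\delta\to0$. By Lemma \ref{short}, (A2)
and \eqref{gron}, the differences of the inputs, of the gradients of the rates, and of
the functions $P_{r,t}\Gamma_t$ tend to zero uniformly. The last functions have
bounded Lipschitz constants. Also $\rho_F(n_r\,dx,n^*_r\,dx)\to0$ uniformly.

The densities converge in $L^1$ as well. For $|g|\le1$ and $0<\ell\le1$, let
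$g_\ell(x)=\ell^{-1}\int_x^{x+\ell}g$. Then $\nw{g_\ell}{1}\le2/\ell$, and
$g-g_\ell=\phi'$ for a function $\phi$ with $\|\phi\|_\infty\le\ell$. By Lemma \ref{ehr},
\[
\|n_r-n^*_r\|_{L^1}\le4\eta'+2C_{\eta'}\ell+2\ell^{-1}\rho_F(n_r\,dx,n_r^*\,dx).
\]
Choosing first $\eta'$ and then $\ell$ shows that the left-hand side tends to zero
uniformly.

We may therefore replace $n_r$ and the gradients in \eqref{Lam} by their starred
versions. After this, the term containing
$\partial_x(P_{r,t}\Gamma_t-P^*_{r,t}\Gamma^*_t)$ tends to zero by Lemma \ref{ehr},
as the term with $\partial_x\xi_r$ did above. The other terms tend to zero by uniform convergence.
\end{proofof}

\section{Proofs}\label{Proofs}

\begin{proofof}{Theorem \ref{local}}
\textbf{Step 1: existence.} For the sEBT the right-hand side is locally Lipschitz.
Masses and locations stay nonnegative, and the total mass grows at most exponentially.

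For the EBT we truncate the quotient, as in \cite{GJMU}. In $E^h$ and $B^h$,
replace the boundary cohort by $m\delta_\xi$, where $m=(m^0)_+$, $\xi\in[0,1]$ and
$m\xi=\min\{\pi_+,m\}$. For two such pairs,
$m|\xi-\xi'|\le|m\xi-m'\xi'|+|m-m'|$. So the modified system is locally Lipschitz and
has linear growth. It has a unique solution on each step $[\sigma,\sigma+h]$, and
$B^h\ge0$. Variation of constants in \eqref{EBT} gives
\begin{equation}\label{duh}
(\pi,m^0)(t)=\int_\sigma^t(\pi_r,m_r)(t)\,B^h(r)\,dr,
\end{equation}
where $(\pi_r,m_r)$ solves the homogeneous system with value $(0,1)$ at time
$r$. The coefficients are bounded, so $\pi_r=O(h)$. As $b(0)>0$, it follows that
\begin{equation}\label{fund}
m_r(t)=\exp\Big(-\int_r^tc(0)\Big)+O(h^2),\qquad \pi_r(t)=(1+O(h))\int_r^tb(0),
\end{equation}
with constants depending only on $L$. For $h\le h_0(L)$ we get
$0\le\pi\le2Lh\,m^0\le m^0$, so the truncation is inactive. Every nonnegative
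solution of the original system also satisfies \eqref{duh}. It therefore solves
the modified system, which proves uniqueness. Since $m^0\le2\int_\sigma^tB^h$, the total mass is
at most $Me^{2L(t-s)}$.

\textbf{Step 2: the defect.} Let $X,S,P$ be built from $(B^h,E^h)$. For an internal cohort, the quantity
$m^i(r)P_{r,t}\psi(x^i(r))$ does not depend on $r$. Hence the error in \eqref{rep}
is a sum, over the grid times $\sigma\in[s,t)$, of the terms
\[
m^0(t')\phi(x^0(t'))-\int_\sigma^{t'}B^h(r)P_{r,t'}\phi(0)\,dr .
\]
Here $t'=\min\{t,\sigma+h\}$, $\phi=P_{t',t}\psi$, and the boundary cohort is the one opened at $\sigma$.
Let $\nw{\psi}{k}\le1$. For both schemes, each of the two expressions equals
$\phi(0)\int_\sigma^{t'}B^h+O(h^2)$. This settles the case $k=1$.

For $k=2$, the first expression is $m^0\phi(0)+\pi\phi'(0)+O(h^3)$. By
\eqref{fund}, $S(t';r,0)=m_r(t')+O(h^2)$ and $(SX)(t';r,0)=\pi_r(t')+O(h^2)$. Thus
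\[
P_{r,t'}\phi(0)=m_r(t')\phi(0)+\pi_r(t')\phi'(0)+O(h^2),
\]
and by \eqref{duh} each term is $O(h^3)$. In both cases the defect is at most $C_{T,M}h^k$.
Now \eqref{sh3} gives \eqref{loc}.

\textbf{Step 3: merging.} For $j\le N-2$, the length of $I_j$ is at most
$2(1+x)^2/N$ for every $x\in I_j$. On $I_{N-1}$ we have $1+x\ge N$. The map $\cR$ preserves the mass and
the first moment of each cell. Taylor's formula on the bounded cells, and the bound $|\psi|\le1$ on the last one, give
\begin{equation}\label{merge}
\rho_k(\nu,\cR\nu)\le4N^{-k}\pair{\nu}{(1+x)^{2k}} .
\end{equation}
This moment is bounded on $[s,s+T]$, by \eqref{mom} and the two observations
preceding it. At most $T+1$ mergings occur in this interval. By \eqref{gron}, each adds $C_{T,M}h^k$
to the defect.
\end{proofof}

\begin{proofof}{Lemma \ref{fade}}
We omit the tildes. Let $\kappa<\kappa_1<\kappa_0$. For small $\delta_0$, (A1)
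shows that the inequalities in (A3) persist with $b_0/2$ and $\kappa_1$. From the
time $s'=\max\{s,t_0\}+2R/b_0$ on, all characteristics issued at time $s$ stay in
$[R,\infty)$. The difference $s'-s$ is bounded, and $P_{s,t}=P_{s,s'}P_{s',t}$ for $t\geq s'$.
By \eqref{gron}, it thus suffices to estimate $P_{s,t}\psi$ on $[R,\infty)$ for $s\ge t_0$.

Mollify the rates in $x$, averaging over points to the right of $x$. This preserves the
inequality $c\ge\kappa_1+k(\partial_xb)_+$ and the positivity of $b(R)$. So we may
assume that the rates are smooth in $x$, and pass to the limit afterwards. Put
$J=\int_s^t(\partial_xb)_+(r,X(r;s,x))\,dr$. Then
\[
S(t;s,x)\le e^{-kJ-\kappa_1(t-s)} .
\]
Differentiating $\partial_xX=\exp\int\partial_xb$ and $\log S=-\int c$, we get
\[
|\partial_x^iX(r;s,x)|+|\partial_x^i\log S(r;s,x)|\le C(1+t-s)^ie^{iJ}
\qquad(1\le i\le k,\ s\le r\le t).
\]
By the chain rule,
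$|\partial_x^jP_{s,t}\psi|\le C(1+t-s)^ke^{-\kappa_1(t-s)}\nw{\psi}{j}$ for $j\le k$. This proves the lemma.
\end{proofof}

\begin{proofof}{Lemma \ref{floquet}}
Let $H$ be the complexification of $L^2(0,p;\cH)$. Put $y_j=y(jp+\cdot)$ and
$g_j=g(jp+\cdot)$, and set $K^*(t,r)=0$ for $r>t$. The equation becomes
\[
y_j-\sum_{i=0}^jA_{j-i}y_i=g_j,\qquad (A_jv)(t)=\int_0^pK^*(jp+t,r)v(r)\,dr .
\]
The operators $A_j$ are Hilbert--Schmidt, with norms $O(e^{-\kappa pj})$. So
$A(\zeta)=\sum_jA_j\zeta^j$ is an analytic family of compact operators on the disc
$|\zeta|<e^{\kappa p}$. The operator $I-A(0)$ is invertible, because $A_0$ is a Volterra
operator. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS},
$(I-A(\zeta))^{-1}$ is meromorphic in the disc, and its poles are the points where
$I-A(\zeta)$ has a nontrivial kernel. If $G_j$ are its Taylor coefficients at zero, then
$y_j=\sum_{i\le j}G_{j-i}g_i$.

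A vector $v$ lies in the kernel of $I-A(\zeta)$ exactly when $y_j=\zeta^{-j}v$,
$j\in\mathbb Z$, solves \eqref{limit}. Such a solution is locally bounded, by the
equation. So the poles are the numbers $e^{-zp}$, where $z$ is a characteristic exponent. This proves
the assertion about accumulation.

(a) If there is no pole with $|\zeta|\le1$, the $G_j$ decay exponentially. For
bounded $g$ the sequence $y_j$ is then bounded in $H$, and the equation shows that
$y$ is bounded. Conversely, let $e^{zt}\phi_0\neq0$ solve \eqref{limit}. Take
$y=e^{zt}\phi_0$ if $\operatorname{Re}z>0$, and $y=te^{zt}\phi_0$ if
$\operatorname{Re}z=0$. In both cases $y$ is unbounded on $[0,\infty)$, while
$(I-K^*)y$ is bounded. The same holds for the real or the imaginary part of $y$.

(b) The only possible pole with $|\zeta|\le1$ is $\zeta=1$. If its order were at
least two, the Laurent expansion would give vectors $v_0\ne0$ and $v_1$ with
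\[
(I-A(1))v_0=0,\qquad (I-A(1))v_1=A'(1)v_0 .
\]
Then $y_j=v_1-jv_0$ would be a nonperiodic Floquet solution with $z=0$, which is
excluded. Hence $G_j$ converges exponentially fast to an operator $\Pi$ with range
in $\ker(I-A(1))\subset\mathbb Cw$. Define $\ell$ by $\ell w=\Pi\sum_{i\ge0}g_i$.
For some $\kappa'\in(0,\kappa)$ we get
\[
|\ell|\le C,\qquad\|y_j-\ell w\|_H\le Ce^{-\kappa'pj}.
\]
In particular, $\ell$ is real. The function $\ell w$ solves \eqref{limit}, so
\[
(y-\ell w)(t)=g(t)-\int_{-\infty}^0K^*(t,r)\,\ell w(r)\,dr+\int_0^tK^*(t,r)(y-\ell w)(r)\,dr .
\]
The pointwise bound follows.
\end{proofof}

\end{document}
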